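\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Convexity and Toda lattices with opposite sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of T.~Mochizuki's two theorems on the Toda lattice
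with opposite sign: the classification of all real valued solutions on
$\C^{\ast}$, and the criterion for the existence of an integral structure.
The classification, including the rotational symmetry and the asymptotic
behaviour, follows from convexity and one a priori estimate.
The criterion follows from a linear recurrence among the recessive
solutions of the associated differential equation.
The theory of harmonic bundles is not used.
\end{abstract}

\section{Introduction}

Let $r\geq 2$. We consider the following system for real valued
$C^2$-functions on $\C^{\ast}$, known as the Toda lattice with opposite sign:
\begin{equation}\label{toda}
 2\del_z\delbar_z w_i=e^{2(w_i-w_{i-1})}-e^{2(w_{i+1}-w_i)}
 \qquad(i\in\Z/r\Z).
\end{equation}
(For $r=1$ the questions below are trivial.)

The system comes from the $tt^{\ast}$-geometry of S.~Cecotti and C.~Vafa
\cite{CV1,CV2}, who asked for the solutions with integral Stokes data.
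M.~Guest and C.-S.~Lin \cite{GL}, and then Guest, A.~Its and Lin
\cite{GIL1}, used monotone iteration to solve the cases which reduce to two
unknown functions. Mochizuki \cite{Mo} settled the general case.
He classified the solutions by the points of a closed simplex,
using the Kobayashi--Hitchin correspondence and the norm estimates
for wild harmonic bundles. He then determined which solutions have a
$\Z$-structure, using limit mixed twistor structures and a computation of
Stokes factors.

We reprove both results (Theorems \ref{thm1} and \ref{thm2}),
without assuming any symmetry or growth condition.
The first proof needs only the maximum principle, Wirtinger's inequality,
and the minimization of a functional on a compact interval.
The second also needs the classical theorem on sectorial solutions of a
linear differential equation, which is already required to state the result.

The classification goes as follows.
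In a cylindrical coordinate, (\ref{toda}) reads $\Delta w=\nabla V(t,w)$
with $V$ convex in $w$. The function $U=V(t,w)$ obeys a universal bound.
Together with convexity, the bound gives rotational symmetry and uniqueness.
For existence, we solve an ordinary differential equation on $[-n,n]$
with a prescribed derivative at $-n$.
The main point is that the inequalities defining the simplex make $U$
non-decreasing. The universal bound then holds up to the end point $-n$,
and the prescribed derivative survives in the limit $n\to\infty$.
The interior and the boundary of the simplex are treated by the same argument.

\begin{rem}
The closest earlier treatment is {\rm\cite[\S10]{GIL2}}.
There, existence and uniqueness are proved for every $r$ by the maximum
principle and a variational method, for solutions assumed to be radial
and anti-symmetric. The second term of the expansion at $0$ is obtained in
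{\rm\cite{GIL2}} for interior weights, by isomonodromy methods.
Q.~Li and Mochizuki {\rm\cite{LM1,LM2}} extended the theory to general
Riemann surfaces; their classification at a puncture relies on
harmonic bundles.
\end{rem}

\begin{rem}
Several of our tools are standard.
Lemmas {\rm\ref{bochner}} and {\rm\ref{ko}} are a scalar version of
C.~Simpson's main estimate {\rm\cite{Sim}}
(compare {\rm\cite[\S3]{LM1}}), with the barrier argument of
Ahlfors, Keller and Osserman {\rm\cite{Ah,Ke,Os}}.
Lemma {\rm\ref{radial}} uses Carleman's method of a differential inequality
for $L^2$-norms on cross sections.
The comparison function in {\rm\S\ref{asymp}} is the well known solution of the
open Toda chain that underlies the norm estimate quoted in {\rm\cite{Mo}}.
\end{rem}

For the criterion, we work directly with the equation in the spectral
parameter. An $r$-th root $M$ of its monodromy generates the whole Stokes
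structure from one recessive solution. The Cayley--Hamilton theorem for $M$
then reduces the problem to a few lines of algebra.
No Stokes factor is computed, and the reducible case needs no separate
treatment.

\begin{rem}
The linear system goes back to B.~Dubrovin {\rm\cite{Du}}.
The root of the monodromy and its characteristic polynomial appear in
{\rm\cite{GIL1,Mo,GIL2}}, and reading off the monodromy at $z=0$ is an idea of
{\rm\cite{CV2}}.
Rotating a recessive solution is Y.~Sibuya's method {\rm\cite{Sib}};
for an auxiliary equation attached to {\rm(\ref{toda})} it is used in
{\rm\cite{GIL2}} and {\rm\cite[\S4]{Ha}}.
Cutting out a lattice by algebraic integers is taken from
{\rm\cite[\S4.3]{Mo}}.
\end{rem}

Part I (\S\ref{sec2}) contains the classification, as stated in
\cite[\S3.3]{Mo}. Part II (\S\ref{sec3}--\ref{sec4}) contains the criterion, as
stated in \cite[\S6.2.2]{Mo}. We do not revisit the general theory of
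\cite[\S5]{Mo}, nor the variants of the criterion on the slice $\lambda=1$.

\part{}

\section{Classification of the solutions}\label{sec2}

\subsection{Statement}

For any solution of (\ref{toda}), the sum $\sum w_i$ is harmonic.
Adding one harmonic function to all the $w_i$ preserves (\ref{toda}).
It is therefore enough to fix $a\in\R$ and to describe the set
$\mathfrak S(a)$ of the solutions with
\[
 \sum_{i=1}^r w_i=-\Bigl(a+\frac{r(r-1)}{2}\Bigr)\log|z|.
\]
(In \cite{Mo} the variable $q=z/r$ is used here, which shifts all the $w_i$ by
one constant.) We set
\[
 \mathfrak R(a):=\Bigl\{\ba\in\R^r\,\Big|\,
 a_1\geq a_2\geq\cdots\geq a_r\geq a_1-r,\ \ \sum a_i=a\Bigr\}.
\]
Given $\ba\in\mathfrak R(a)$, we link $i<r$ to $i+1$ if $a_i=a_{i+1}$,
and we link $r$ to $1$ if $a_r=a_1-r$. At least one link is absent.
Hence $\Z/r\Z$ splits into maximal linked strings $i_0+1,\ldots,i_0+N$.
On such a string we put $k_{i_0+j}:=N+1-2j$.

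\begin{thm}\label{thm1}
Every $w\in\mathfrak S(a)$ depends only on $|z|$. The limits
\[
 a_i:=1-i-\lim_{z\to0}\frac{w_i}{\log|z|}\qquad(i=1,\ldots,r)
\]
exist, and $w\longmapsto\ba$ is a bijection
$\mathfrak S(a)\simeq\mathfrak R(a)$. Moreover,
\begin{align}
 w_i&=-\Bigl(\frac ar+\frac{r-1}{2}\Bigr)\log|z|+O(1)
 &&(z\to\infty),\label{atinfty}\\
 w_i&=-(a_i+i-1)\log|z|+\frac{k_i}{2}\log\bigl(-\log|z|\bigr)+O(1)
 &&(z\to0).\label{atzero}
\end{align}
\end{thm}

\subsection{Preliminary}

Until \S\ref{asymp}, we subtract the mean $r^{-1}\sum w_j$ from each $w_i$.
Then $w$ takes values in $H:=\{x\in\R^r\,|\,\sum x_i=0\}$.
We write $z=e^{t+\I y}$ and $\Delta=\del_t^2+\del_y^2$, and we set
\[
 p_i(t,x):=e^{2(t+x_{i+1}-x_i)},\qquad V(t,x):=\sum_i p_i(t,x).
\]
Let $\nabla V$ be the gradient in $x$; it lies in $H$.
The equation (\ref{toda}) becomes
\begin{equation}\label{cyl}
 \Delta w=\nabla V(t,w),
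 \qquad\mbox{that is,}\qquad
 \Delta w_i=2(p_{i-1}-p_i).
\end{equation}
For $x,\tilde x\in\R^r$, with $\tilde p_i=p_i(t,\tilde x)$, we have
\begin{equation}\label{convex}
 (x-\tilde x)\cdot\bigl(\nabla V(t,x)-\nabla V(t,\tilde x)\bigr)
 =\sum_i(p_i-\tilde p_i)(\log p_i-\log\tilde p_i)\geq0 .
\end{equation}
If $x,\tilde x\in H$, equality holds only for $x=\tilde x$.

\subsection{A priori estimate}

Let $w$ be a solution of (\ref{cyl}), and put $U:=V(t,w)$.

\begin{lem}\label{bochner}
We have $U\geq re^{2t}$ and $\Delta U\geq4r^{-3}(U-re^{2t})^2$.
\end{lem}
\pf
The geometric mean of the $p_i$ is $e^{2t}$. Hence
$\min p_i\leq e^{2t}\leq U/r\leq\max p_i$.
Since $\Delta p_i\geq p_i\Delta\log p_i=2p_i(\Delta w_{i+1}-\Delta w_i)$,
we obtain
\[
 \Delta U\geq2\sum(p_{i-1}-p_i)\Delta w_i
 =4\sum(p_{i-1}-p_i)^2
 \geq\frac4r(\max p_i-\min p_i)^2 .
\]
The claim follows.
\qed

\begin{lem}\label{ko}
If $w$ is defined for $|t-t_0|\leq R$, then
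$U(t_0,y_0)\leq re^{2(t_0+R)}+6r^3R^{-2}$ for every $y_0$.
\end{lem}
\pf
We regard $y$ as a real variable, and put $s:=(t-t_0)^2+(y-y_0)^2$.
On the disc $s<R^2$, the function $B:=6r^3R^2(R^2-s)^{-2}$ satisfies
\[
 \Delta B=6r^3R^2(8R^2+16s)(R^2-s)^{-4}\leq4r^{-3}B^2 .
\]
It tends to $\infty$ at the boundary, so $U-B$ attains its maximum in the disc.
At that point $\Delta U\leq\Delta B$, and Lemma \ref{bochner} gives
$U-re^{2t}\leq B$. Thus $U-B\leq re^{2(t_0+R)}$ on the whole disc.
We evaluate this at the centre.
\qed

Let $w$ be a solution on the whole cylinder.
Taking $R=|t|/2$ or $R=1$, we obtain
\begin{equation}\label{Ubound}
 U\leq Ct^{-2}\quad(t\leq-1),\qquad\qquad U\leq Ce^{2t}\quad(t\geq-1),
\end{equation}
where $C$ depends only on $r$.
Now $w_{i+1}-w_i\leq\frac12\log U-t$ for all $i$.
Going round the cycle, we get an upper bound for every difference $w_j-w_i$.
Since $\sum w_i=0$, the estimate (\ref{Ubound}) implies
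\begin{equation}\label{wbound}
 |w|\leq C'|t|\quad(t\leq-1),\qquad\qquad |w|\leq C'\quad(t\geq-1).
\end{equation}
This proves (\ref{atinfty}).

\subsection{Rotational symmetry and the weights}

\begin{lem}\label{radial}
Every solution $w$ is independent of $y$.
\end{lem}
\pf
Fix $\alpha\in\R$. Put $v(t,y):=w(t,y+\alpha)-w(t,y)$ and
$E(t):=\int_0^{2\pi}|v|^2dy$.
By (\ref{convex}), we have $v\cdot\Delta v\geq0$.
Since $v$ has mean zero on each circle, Wirtinger's inequality gives
\[
 E''=2\int_0^{2\pi}\bigl(|\del_tv|^2+|\del_yv|^2+v\cdot\Delta v\bigr)dy
 \geq2E .
\]
By (\ref{wbound}), the function $E-\epsilon\cosh t$ attains its maximum for
each $\epsilon>0$. At that point $2E\leq E''\leq\epsilon\cosh t$,
so the maximum is not positive. Letting $\epsilon\to0$, we get $E=0$.
\qed

From now on, a prime denotes $d/dt$.
By (\ref{cyl}) and (\ref{Ubound}), we have $w''=O(t^{-2})$ as $t\to-\infty$.
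Hence there is $b\in H$, the {\em slope} of $w$, such that
\begin{equation}\label{slope}
 w'=b+O(|t|^{-1}),\qquad w=bt+O(\log|t|)\qquad(t\to-\infty).
\end{equation}
Put $\delta_i:=1+b_{i+1}-b_i$. Then $\log p_i=2\delta_it+O(\log|t|)$.
Because $p_i$ is bounded as $t\to-\infty$, we obtain
\begin{equation}\label{simplex}
 \delta_i\geq0\qquad(i\in\Z/r\Z).
\end{equation}
In the notation of Theorem \ref{thm1}, we have $b_i=1-i-a_i+a/r+(r-1)/2$.
Thus $\delta_i=a_i-a_{i+1}$ for $i<r$, and $\delta_r=a_r-a_1+r$.
So the points $b\in H$ satisfying (\ref{simplex}) correspond bijectively to
the points $\ba\in\mathfrak R(a)$.

\subsection{Uniqueness and existence}

\begin{lem}\label{unique}
Two solutions $w$ and $\tilde w$ with the same slope are equal.
\end{lem}
\pf
Put $v:=w-\tilde w$. By (\ref{convex}), we have
$(|v|^2)''\geq2v\cdot v''\geq0$.
By (\ref{slope}), $(|v|^2)'\to0$ as $t\to-\infty$.
So $|v|^2$ is convex and non-decreasing. It is bounded as $t\to\infty$,
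hence constant. Then equality holds in (\ref{convex}), and $v=0$.
\qed

\begin{lem}\label{exist}
Every $b\in H$ satisfying {\rm(\ref{simplex})} is the slope of a solution.
\end{lem}
\pf
For $n\geq3$, we minimize
\[
 \int_{-n}^n\Bigl(\frac12|u'|^2+V(t,u)\Bigr)dt+b\cdot u(-n)
\]
over the maps $u\in W^{1,2}([-n,n],H)$ with $u(n)=0$.
Since $V>0$ and $|u(-n)|\leq\sqrt{2n}\,\|u'\|_{L^2}$,
a minimizing sequence is bounded in $W^{1,2}$.
A subsequence converges weakly and uniformly, and its limit $u_n$ is a minimizer.
By the Euler--Lagrange equation, $u_n$ is smooth on $[-n,n]$, and
\[
 u_n''=\nabla V(t,u_n),\qquad u_n'(-n)=b .
\]

The function $U_n:=V(t,u_n)$ is convex by Lemma \ref{bochner}.
By (\ref{simplex}),
\[
 U_n'(-n)=2\sum_i\delta_i\,p_i\bigl(-n,u_n(-n)\bigr)\geq0 .
\]
Hence $U_n$ is non-decreasing. If $-n\leq t<t+2R\leq n$,
Lemma \ref{ko} now gives
\[
 U_n(t)\leq U_n(t+R)\leq re^{2t+4R}+6r^3R^{-2}.
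\]
Take $R=|t|/4$ or $R=1$. We see that (\ref{Ubound}), and hence
(\ref{wbound}), hold for $u_n$ on $[-n,n-2]$ with constants independent of $n$.
Integrating $u_n''$ from $-n$, we also obtain
\begin{equation}\label{keep}
 |u_n'(t)-b|\leq C''/|t|\qquad(-n\leq t\leq-1),
\end{equation}
with $C''$ independent of $n$.
Thus $u_n$, $u_n'$ and $u_n''$ are uniformly bounded on each compact interval.
By the Arzel\`a--Ascoli theorem and the equation, a subsequence converges
locally in $C^2$ to a solution on $\R$. Its slope is $b$ by (\ref{keep}).
\qed

\subsection{Asymptotic behaviour}\label{asymp}

It remains to prove (\ref{atzero}).
Note that $i$ is linked to $i+1$ exactly when $\delta_i=0$.
For $t\leq-1$, we put
\[
 \widehat w_i:=b_it+\frac{k_i}{2}\log|t|+c_i .
\]
We choose the constants $c_i$ along each string so that
$e^{2(c_{i+1}-c_i)}=j(N-j)/4$ for $i=i_0+j$ and $1\leq j<N$.
For such $i$, we have $p_i(t,\widehat w)=j(N-j)/(4t^2)$.
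For $j=0$ and $j=N$, we have $\delta_i>0$. So the same formula holds there
up to an error $O(e^{2\epsilon t})$, for some $\epsilon>0$.
Since $\widehat w_i''=-k_i/(2t^2)$ and
\[
 (j-1)(N-j+1)-j(N-j)=-(N+1-2j),
\]
we obtain $\widehat w''=\nabla V(t,\widehat w)+O(e^{2\epsilon t})$.

Put $v:=w-\widehat w$. By (\ref{slope}), we have $v=O(\log|t|)$ and
$(|v|^2)'\to0$ as $t\to-\infty$.
By (\ref{convex}), $(|v|^2)''\geq-C_1e^{\epsilon t}$ for some $C_1>0$.
Integrating from $-\infty$, we get
$(|v|^2)'\geq-C_1\epsilon^{-1}e^{\epsilon t}$.
Integrating from $t$ to $-1$, we get
$|v(t)|^2\leq|v(-1)|^2+C_1\epsilon^{-2}$.
This is (\ref{atzero}), and Theorem \ref{thm1} is proved.
\qed

\subsection{Additional symmetry}

We return to $w\in\mathfrak S(a)$, without subtracting the mean.
Put $\beta_i:=1-i-a_i$ for $1\leq i\leq r$, and $\beta_{i+r}:=\beta_i$.
Then $w_i'\to\beta_i$ as $t\to-\infty$.

\begin{cor}
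Let $k\in\Z$ and $c\in\R$. If $\beta_i+\beta_{k-i}=c$ for all $i$,
then $w_i+w_{k-i}=c\log|z|$ for all $i$.
\end{cor}
\pf
The functions $c\log|z|-w_{k-i}$ form an element of $\mathfrak S(a)$ with the
same weights as $w$.
\qed

\begin{rem}
The period of $y$ was used only in Lemma {\rm\ref{radial}}.
For a period $2\pi/\kappa$, the same proof works with $\cosh\kappa t$.
The case $\kappa=r/m$ is the classification of the Toda-like harmonic metrics
in {\rm\cite[\S3.2.5]{Mo}}. In the notation there, one puts
$z=rq^{m/r}$ and $w_i=\log|e_i|_h-(i-1)(m/r)\log|q|$.
\end{rem}

\part{}

\section{The associated meromorphic flat bundle}\label{sec3}

\subsection{The linear system}

Let $w\in\mathfrak S(a)$ have the weights $\ba$.
We first write out the connection defined in \cite[\S5.2.1]{Mo}.
Take the trivial bundle on $\C^{\ast}$ with a frame $u_i$ $(i\in\Z/r\Z)$,
the Higgs field $\theta u_i=u_{i+1}dz$, and the diagonal metric
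$h(u_i,u_i)=e^{2w_i}$.
The connection $\delbar+\del_h+\lambda^{-1}\theta+\lambda\theta^{\dagger}$
is given by
\[
 \nabla_{z\del_z}u_i=w_i'u_i+\lambda^{-1}z\,u_{i+1},\qquad
 \nabla_{\bar z\del_{\bar z}}u_i=\lambda\bar z\,e^{2(w_i-w_{i-1})}u_{i-1}.
\]
It is extended to the $\lambda$-direction by the homogeneity rule
$\nabla_{\lambda\del_{\lambda}+z\del_z-\bar z\del_{\bar z}}u_i=u_i$.
(In the frame $e_i=q^{i-1}u_i$ of \cite{Mo}, this derivative sends $e_i$ to
$i\,e_i$.)

Let $W$ be the matrix whose non-zero entries are
$W_{i+1,i}=e^{t+w_{i+1}-w_i}$ $(i\in\Z/r\Z)$.
Over $z=e^t>0$, a section $\lambda^{-1}\sum e^{-w_i}\eta_iu_i$ is flat
if and only if
\begin{align}
 \lambda\del_{\lambda}\eta
 &=\bigl(\lambda^{-1}W+\diag(w')-\lambda W^{T}\bigr)\eta,\label{lam}\\
 \del_t\eta&=-\bigl(\lambda^{-1}W+\lambda W^{T}\bigr)\eta.\label{tt}
\end{align}
The two equations are compatible, because $W'=W+[\diag(w'),W]$,
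and because (\ref{cyl}) reads $\diag(w'')=2[W,W^{T}]$.

The meromorphic flat bundle
$(\widetilde{\mathcal Q}\mathcal E,\widetilde\nabla)
_{|\mathbb P^1_{\lambda}\times\{1\}}$
of \cite{Mo} is the system (\ref{lam}) at $t=\log r$ on $\C_{\lambda}$,
extended across $\lambda=\infty$ with a regular singularity.
Hence only the Stokes structure at $\lambda=0$ matters.
We fix any $t\in\R$. Let $L$ be the space of the solutions of (\ref{lam})
on the universal covering of $\C^{\ast}_{\lambda}$.

\subsection{Stokes structure and $R$-structure}

Put $\tau:=e^{2\pi\I/r}$. The eigenvalues of $W$ are $e^t\tau^j$;
let $v_j$ be corresponding eigenvectors.
We set $\fa_j:=-e^t\tau^j/\lambda$ and $\phi_j:=2\pi j/r$, so that
\begin{equation}\label{cos}
 \Re\fa_j=-e^t|\lambda|^{-1}\cos(\arg\lambda-\phi_j).
\end{equation}
For $j\not\equiv k$ modulo $r$, the directions with $\Re\fa_j=\Re\fa_k$ are
$\pi(j+k)/r+\pi\Z$. They are the Stokes directions of the pair.
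We identify a closed sector with an interval $S\subset\R$ of directions.
As in \cite{Mo}, it is called {\em strictly adapted} if it contains exactly one
Stokes direction of each pair, and none at its ends.
We use the following classical theorem
(see \cite{BJL} or \cite[Chapter 1]{FIKN}).

\begin{quote}
There are constants $\nu_j$ such that, for each strictly adapted $S$,
the space $L$ has a unique basis $\eta_{j,S}$ $(j\in\Z/r\Z)$ with
$\eta_{j,S}=e^{\fa_j}\lambda^{\nu_j}\bigl(v_j+O(\lambda)\bigr)$
as $\lambda\to0$ in $S$.
\end{quote}

The lines $\C\eta_{j,S}$ are the {\em Stokes lines} of $S$.
Since the $v_j$ are linearly independent,
\begin{equation}\label{growth}
 \Bigl|\sum c_j\eta_{j,S}\Bigr|\asymp
 \max_j\bigl|c_je^{\fa_j}\lambda^{\nu_j}\bigr|
 \qquad(\lambda\to0\mbox{ in }S).
\end{equation}
By the uniqueness, moving an end of $S$ without crossing a Stokes direction
does not change the Stokes lines.
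It is therefore enough to consider the sectors $S=[\phi,\phi+\pi]$
with $\phi\notin(\pi/r)\Z$.

\begin{df}[{\cite[\S4.1.2]{Mo}}]
Let $R$ be $\Z$ or $\Q$. An $R$-structure is the $R$-span $L_R$ of a basis of $L$
with two properties. The monodromy maps $L_R$ onto itself.
For each strictly adapted $S$, the module $L_R$ is the sum of its intersections
with the Stokes lines of $S$.
\end{df}

\subsection{A root of the monodromy}

Let $D:=\diag(1,\tau,\ldots,\tau^{r-1})$. We have $D^{-1}WD=\tau^{-1}W$.
Hence
\[
 (M\eta)(\lambda):=D^{-1}\eta(e^{-2\pi\I/r}\lambda)
\]
preserves the solutions of both (\ref{lam}) and (\ref{tt}).
On $L$, the power $M^r$ is the monodromy along the clockwise loop.

\begin{lem}\label{charpoly}
The characteristic polynomial of $M$ on $L$ is
$P(T):=\prod_{i=1}^r(T-e^{2\pi\I a_i/r})$.
\end{lem}
\pf
The equation (\ref{tt}) identifies the spaces $L$ for different $t$,
compatibly with $M$. So the polynomial is independent of $t$.
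We identify $L$ with $\C^r$ by evaluation at $\lambda=1$, and let $t\to-\infty$.
Then $W\to0$ by (\ref{Ubound}), and $w_i'\to\beta_i=1-i-a_i$.
On $|\lambda|=1$, the coefficient matrix of (\ref{lam}) thus converges
uniformly to $\diag(\beta_i)$. Hence $M$ converges to
$D^{-1}\diag(e^{-2\pi\I\beta_i/r})=\diag(e^{2\pi\I a_i/r})$.
\qed

\subsection{Recessive solutions}

Let $n\in\Z$. On the ray $\arg\lambda=\phi_n$, the number
$\Re\fa_n=-e^t/|\lambda|$ is strictly smaller than the other $\Re\fa_j$.
Let $\ell_n\subset L$ consist of the solutions which are
$O\bigl(|\lambda|^{-N}\exp(-e^t/|\lambda|)\bigr)$ on this ray for some $N$.
By (\ref{growth}),
\begin{equation}\label{ell}
 \ell_n=\C\eta_{n,S}\quad\mbox{for every strictly adapted $S$ containing }\phi_n .
\end{equation}
By definition, $M\ell_n=\ell_{n+1}$.
We choose $0\neq f_0\in\ell_0$ and put $f_n:=M^nf_0$.
Writing $P(T)=\sum P_kT^k$, we obtain from Lemma \ref{charpoly} that
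\begin{equation}\label{rec}
 \sum_{k=0}^rP_kf_{n+k}=0\qquad(n\in\Z).
\end{equation}

\begin{lem}\label{consec}
Let $S=[\phi,\phi+\pi]$ with $\phi\notin(\pi/r)\Z$.
Let $L^1,\ldots,L^r$ be its Stokes lines, in increasing order of
$\Re\fa_j$ on the ray $\phi$. For each $0\leq k\leq r$, there is $n\in\Z$ such that
\[
 L^1\oplus\cdots\oplus L^k=\langle f_n,\ldots,f_{n+k-1}\rangle,\qquad
 L^{k+1}\oplus\cdots\oplus L^r=\langle f_{n+k},\ldots,f_{n+r-1}\rangle .
\]
In particular, any $r$ consecutive $f_n$ form a basis of $L$.
\end{lem}
\pf
Put $x:=r\phi/2\pi$, so that $2x\notin\Z$.
There are $r$ integers $j$ with $|j-x|<r/2$.
For each of them, $|\phi_j-\phi|<\pi$, so some strictly adapted sector contains
both $\phi_j$ and $\phi$.
By (\ref{ell}), $f_j$ then has the size of $e^{\fa_j}\lambda^{\nu_j}$ on the ray
$\phi$. By (\ref{cos}), these sizes increase strictly with $|j-x|$.
Hence, by (\ref{growth}), the $k$ solutions $f_j$ with
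\[
 x-k/2<j<x+k/2
\]
form a basis of $L^1\oplus\cdots\oplus L^k$.
On the ray $\phi+\pi$, the order of the Stokes lines is reversed,
and $x$ is replaced by $x+r/2$.
The same argument shows that the $r-k$ solutions $f_j$ with
\[
 x+k/2<j<x+r-k/2
\]
form a basis of $L^{k+1}\oplus\cdots\oplus L^r$.
The two ranges are adjacent, which proves the first claim.
The second follows by applying powers of $M$.
\qed

\section{Integral structure}\label{sec4}

\subsection{Statement}

\begin{thm}\label{thm2}
For $\ba\in\mathfrak R(a)\cap\Q^r$, the following three conditions are equivalent.
\begin{description}
\item[(P1)] The system {\rm(\ref{lam})} has a $\Z$-structure.
\item[(P2)] The system {\rm(\ref{lam})} has a $\Q$-structure.
\item[(P3)] For some $\gamma\in\C^{\ast}$ with $\gamma^r\in\Q$, the polynomial
 $\prod_{i=1}^r(T-\gamma e^{2\pi\I a_i/r})$ lies in $\Q[T]$.
\end{description}
\end{thm}

Clearly (P1) implies (P2).
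The polynomial in (P3) is $\sum P_k\gamma^{r-k}T^k$.
So (P3) asks for $\gamma\in\C^{\ast}$ such that
\begin{equation}\label{P3}
 \gamma^r\in\Q,\qquad P_k\in\Q\gamma^k\quad(0\leq k\leq r).
\end{equation}

\subsection{From (P2) to (P3)}

Let $L_{\Q}$ be a $\Q$-structure. By (\ref{ell}), each $\ell_n$ is a Stokes line.
Hence $L_{\Q}\cap\ell_n=\Q\,c_nf_n$ for some $c_n\in\C^{\ast}$.
Consider the integers $k$ for which the class $\chi(k)$ of $c_{n+k}/c_n$ in
$\C^{\ast}/\Q^{\ast}$ is independent of $n$.
They form a subgroup $d\Z$, on which $\chi$ is a homomorphism.

Since $M^r$ preserves $L_{\Q}$, we have $c_nf_{n+r}\in L_{\Q}$.
Thus $r\in d\Z$ and $\chi(r)=1$. By (\ref{rec}),
\[
 c_nf_{n+r}=-\sum_{k=0}^{r-1}\frac{P_kc_n}{c_{n+k}}\;c_{n+k}f_{n+k}.
\]
By Lemma \ref{consec}, the vectors $c_{n+k}f_{n+k}$ $(0\leq k<r)$ form a basis of
$L_{\Q}$. So the coefficients $P_kc_n/c_{n+k}$ are rational.
Hence, whenever $P_k\neq0$, we have $k\in d\Z$, and $\chi(k)$ is the class of $P_k$.
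Choose $\gamma$ such that $\gamma^d$ represents $\chi(d)$.
Then $\gamma^k$ represents $\chi(k)$ for all $k\in d\Z$, and (\ref{P3}) holds.

\subsection{From (P3) to (P1)}

Let $\gamma$ satisfy (\ref{P3}).
Let $\Lambda_n$ be the group of the algebraic integers in $\Q\gamma^n$.
It is non-zero, because $\gamma$ is algebraic.
It is discrete, because the $r$-th powers of its elements lie in $\Z$.
So $\Lambda_n$ is infinite cyclic. Also $\Lambda_{n+r}=\Lambda_n$.

Since $\ba\in\Q^r$, the roots of $P$ are roots of unity.
Hence the $P_k$ are algebraic integers, and (\ref{P3}) gives
$P_k\Lambda_n\subset\Lambda_{n+k}$ and $P_0=\pm1$. We set
\[
 L_{\Z}:=\Lambda_nf_n\oplus\cdots\oplus\Lambda_{n+r-1}f_{n+r-1}.
\]
For $c\in\Lambda_n=\Lambda_{n+r}$, the relation (\ref{rec}) shows that
\[
 cf_{n+r}+P_0\,cf_n\in\sum_{0<k<r}\Lambda_{n+k}f_{n+k}.
\]
Therefore $L_{\Z}$ is independent of $n$. In particular, $M^rL_{\Z}=L_{\Z}$.

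Let $S$ and $k$ be as in Lemma \ref{consec}, and describe $L_{\Z}$ using the
integer $n$ given there. We see that the projection onto
$L^1\oplus\cdots\oplus L^k$ along $L^{k+1}\oplus\cdots\oplus L^r$ preserves $L_{\Z}$.
The differences of these projections for successive $k$ are the projections onto
the Stokes lines of $S$, so they preserve $L_{\Z}$ too.
Thus $L_{\Z}$ is a $\Z$-structure, and Theorem \ref{thm2} is proved.
\qed

\end{document}
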